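\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\EE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Var}{\operatorname{Var}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{Sharp Tail Bounds for Sums of Nonnegative Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a sum of $n$ independent random vectors in $[0,\infty)^d$ whose
coordinates have mean at most one. We show that
\[
 \PP{\max_{j\le d}S_j\ge t}\le 1-\left(1-\frac dt\right)^n
 \qquad\text{for all } t\ge n+d+C\sqrt{nd},
\]
where $C$ is an absolute constant. The bound is attained, and for $n,d\ge2$
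the order of the required deviation $t-n$ is optimal. The recently proved
Samuels conjecture yields this bound for $t\ge(n+1)d$. We obtain the result
from a dimension-free inequality for arbitrary means, which also identifies
all maximizers. The proof separates the coordinates, using a Poisson process
for the large summands and a matching polynomial for the small ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_n$ be independent random vectors in $[0,\infty)^d$ with sum
$S$, and suppose that every coordinate satisfies $\EE{X_{ij}}\le1$. The
coordinates of a single vector may depend on each other in any way. We ask
for
\[
 \sup_X\ \PP{\max_{j\le d}S_j\ge t}.
\]
For $t\ge d$ there is an obvious candidate. Let $X_i$ equal each of the
vectors $te_1,\dots,te_d$ with probability $1/t$, and let it vanish
otherwise. The threshold is then reached unless all summands vanish, so this
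example gives equality in
\begin{equation}\label{eq:unit}
 \PP{\max_{j\le d}S_j\ge t}\le 1-\left(1-\frac dt\right)^n .
\end{equation}

For $d=1$ the question goes back to Samuels \cite{Sam} and Feige \cite{Fei}.
Strack and Westermann \cite{SW} proved \eqref{eq:unit} for $d=1$ and
$t\ge2n+1$. Fu et al.\ \cite{Fu} proved it for $d=1$ and $t\ge n+1$, and Ling
\cite{Ling} settled the scalar problem for all means and thresholds.

These results leave most of the range open when $d\ge2$. A union bound over
the coordinates is not sharp, and for large $d$ it is void unless $t$ is at
least of order $nd$. Applying the scalar theorem to the $\ell_1$-norms of the
$X_i$ does give \eqref{eq:unit}, but for $t\ge(n+1)d$. We replace this product
by a sum: \eqref{eq:unit} holds for $t\ge n+d+C\sqrt{nd}$. In particular, all
$d$ coordinates stay below this level with probability at least $e^{-d}$,
which is a vector form of Feige's inequality. The square-root term, absent in
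dimension one, is necessary as soon as $d=2$.

The difficulty is negative dependence between coordinates. If the summands
were the points of a Poisson process, the Harris inequality would let us
treat each coordinate separately. We can afford such a replacement only for
the rare, large values of the $X_i$. The small values are decoupled by a
recursion, which applies to Lipschitz functions but not to indicators. We
therefore also need a version of the scalar inequality that survives
smoothing, with no loss at the maximizer.

\subsection{Related Work}
Ling's proof tracks the mean of the sum conditioned to stay below the
threshold. Han and Nie \cite{HN} found the sharp bound in terms of this
conditional mean. Our Lemma~\ref{lem:tilt}(a) is the compound Poisson form of
their inequality, and its proof is a continuous version of the arguments in
\cite{Ling,HN}. What we add there is a remainder term and the smoothing it
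permits. The scalar problem for identically distributed summands was solved
by Chi, Sun and Wang \cite{CSW}. A division into small and large jumps and a
Bellman-type recursion also appear, in a different form, in \cite{SW}.

The polynomial in the proof of Lemma~\ref{lem:decouple} is the matching
polynomial of Heilmann and Lieb \cite{HL}. It is the diagonal case of the
mixed characteristic polynomial of Marcus, Spielman and Srivastava
\cite{MSS}. Their theorem, in the higher-rank form of Br\"and\'en \cite{Bra},
shows that $\max_jS_j\le(\sqrt n+\sqrt d)^2$ with positive probability. Our
use of a positivity region, and the tree in the proof of
Theorem~\ref{thm:range}(a), follow ideas from the theory of the local lemma
\cite{She,SS}.

\subsection{Remark on Matrices}
In view of \cite{MSS}, one might expect \eqref{eq:unit} to hold for the
largest eigenvalue of a sum of independent positive semidefinite matrices
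whose means are the identity. This fails at $t=\kappa n$ for every fixed
$\kappa>0$.

Let $k$ be even and index the $d=\binom k2$ coordinates by the edges of the
complete graph on $k$ vertices. Let $v$ have independent symmetric entries
$\pm(k-1)^{-1/2}$ on the star of a uniformly chosen vertex, and zeros
elsewhere. Put $a=t(k-1)/k$, and let $X_i$ be a copy of $avv^{\top}$ with
probability $d/a$ and zero otherwise. Its mean is the identity. Any two
values $v,v'$ satisfy $|\langle v,v'\rangle|\ge1/(k-1)$, so two nonzero
summands produce an eigenvalue of at least $t$. As $n\to\infty$, the
probability of staying below $t$ therefore tends to
$(1+\frac{k^2}{2\kappa})e^{-k^2/(2\kappa)}$. For large $k$ this is less than
$e^{-d/\kappa}=\lim(1-d/t)^n$.

\section{Main Result and Proof Strategy}

Write $|x|=\sum_jx_j$ for $x\in[0,\infty)^d$. The letters $C,c$ denote
positive absolute constants that may change from line to line. We allow
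arbitrary means and assume only that, for some $m,\rho>0$,
\begin{equation}\label{eq:means}
 \sum_{i=1}^n\EE{X_{ij}}\le m\quad\text{for all }j,
 \qquad \rho_i:=\EE{|X_i|}\le\rho\quad\text{for all }i.
\end{equation}

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ with the following property. If
$X_1,\dots,X_n$ are independent random vectors in $[0,\infty)^d$ satisfying
\eqref{eq:means}, and $t\ge m+\rho+C\sqrt{m\rho}$, then
\[
 \PP{\max_jS_j\ge t}\le1-\prod_{i=1}^n\left(1-\frac{\rho_i}t\right).
\]
Equality holds if and only if every $X_i$ lies in $\{0,te_1,\dots,te_d\}$
almost surely. Moreover, with
$R_i:=\EE{\frac{|X_i|}t\left(1-\frac{|X_i|}t\right)_+}$,
\begin{equation}\label{eq:stable}
 \PP{\max_jS_j<t}\ge\prod_{i=1}^n\left(1-\frac{\rho_i}t\right)e^{c(1-m/t)R_i}.
\end{equation}
\end{theorem}

The bound is thus attained for every array of means in this range. Taking
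$m=n$ and $\rho=d$ for $d\ge2$, and quoting \cite{Fu} for $d=1$, we obtain
the following extension of the main theorem of \cite{SW}.

\begin{corollary}\label{cor:unit}
If $\EE{X_{ij}}\le1$ for all $i,j$, then \eqref{eq:unit} holds for every
$t\ge n+d+C\sqrt{n(d-1)}$.
\end{corollary}

The next theorem shows how little room there is in these ranges.

\begin{theorem}\label{thm:range}
\begin{enumerate}
\item[(a)] Let $m,\rho,t>0$. There exist $n,d$ and independent nonnegative
vectors satisfying \eqref{eq:means} and $\PP{\max_jS_j\ge t}=1$ if and only
if $t<m+\rho+2\sqrt{m\rho}$.
\item[(b)] For all $n,d\ge2$ there is a $t\ge n+c(d+\sqrt{nd})$ at which
\eqref{eq:unit} fails for some independent nonnegative vectors with
$\EE{X_{ij}}=1$.
\end{enumerate}
\end{theorem}

So the range of Theorem~\ref{thm:main} is optimal up to the value of $C$,
which must be at least $2$. We do not know whether $C=2$ suffices. Our proof
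gives a large constant, which we have not computed.

\subsection*{Normalization}
By scaling we take $t=1$, and we write $A=\{\max_jS_j<1\}$. In proving
\eqref{eq:stable} we may assume that $|X_i|\le1$. Indeed, on the event
$|X_i|\ge1$ replace $X_i$ by $e_j$ with conditional probability
$X_{ij}/|X_i|$. No mean increases, $R_i$ is unchanged, and $A$ can only
shrink. After enlarging the probability space, we may also write
$|X_i|=q_i(U_i)$, where $U_i$ is uniform on $(0,1)$ and
$q_i\colon(0,1)\to[0,1]$ is nonincreasing.

\subsection*{Large values}
Fix numbers $\lambda_i\in[0,1)$. Let $Y_i$ have the law of $X_i$ given
$U_i>\lambda_i$. Let $\mathcal N_i$ be a Poisson process on
$(0,\lambda_i)\times[0,1]^d$ with intensity
\[
 (1-u)^{-1}\,\PP{U_i\in\diff u,\ X_i\in\diff x}.
\]
Take all these objects independent. Put $Z=\sum_iY_i$, and let $T$ be the sum
of the $x$-components of all points of all the $\mathcal N_i$. The coordinate
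$T_j$ is compound Poisson. Its L\'evy measure $\Pi_j$ on $(0,1]$ is given by
\begin{equation}\label{eq:levy}
 \int f\diff\Pi_j=\sum_i\EE{\frac{f(X_{ij})}{1-U_i};\,U_i<\lambda_i}
 \qquad\text{whenever }f(0)=0.
\end{equation}
Write $F_j(g)=\PP{T_j<g}$ and $\mu_j=\EE{T_j}$.

\begin{lemma}\label{lem:poisson}
We have $\PP A\ge\EE{\prod_jF_j(1-Z_j)}$.
\end{lemma}

\begin{proof}
For $u\le\lambda_i$, the process $\mathcal N_i$ has no point with first
component below $u$ with probability $1-u$. Its point with smallest first
component therefore has the law of $(U_i,X_i)$ restricted to $U_i<\lambda_i$.
Take the $x$-component of this point if $\mathcal N_i$ is nonempty, and $Y_i$
otherwise. This gives independent copies of the $X_i$ whose sum is at most
$T+Z$ coordinatewise. Given $Z$, the events $\{T_j<1-Z_j\}$ are decreasing in
the Poisson configuration. The Harris inequality \cite[Theorem~20.4]{LP} says
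that such events are positively correlated, and the claim follows.
\end{proof}

\subsection*{Small values}
The coordinates of $Z$ may still be negatively dependent. The next lemma
bounds what this costs.

\begin{lemma}[Decoupling]\label{lem:decouple}
Let $Z=\sum_{i=1}^nY_i$ be any sum of independent integrable vectors in
$[0,\infty)^d$. Let $\varphi_j\colon(-\infty,1]\to[0,\infty)$ be
nondecreasing and $\Lambda_j$-Lipschitz, and put
\[
 a_{ij}=\Lambda_j\EE{Y_{ij}},\qquad z_j=\EE{\varphi_j(1-Z_j)}+\sum_ia_{ij}.
\]
Suppose that $\alpha_i,\beta_j>0$ satisfy
\begin{equation}\label{eq:ab}
 \alpha_i\le1-\sum_j\frac{a_{ij}}{\beta_j},\qquad
 \beta_j\le z_j-\sum_i\frac{a_{ij}}{\alpha_i}.
\end{equation}
Then
\[
 \EE{\prod_j\varphi_j(1-Z_j)}\ge
 \max\Big\{\prod_j\beta_j,\ \prod_i\alpha_i\prod_jz_j\Big\}.
\]
\end{lemma}

To use it we must replace $F_j$ by a Lipschitz minorant. Smoothing by a shift
of the threshold would destroy sharpness. The following proposition provides
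a minorant that loses nothing, and even leaves enough to pay for the
decoupling.

\begin{proposition}[Smoothing]\label{prop:smooth}
There is an absolute constant $c_1\in(0,1)$ with the following property. Let
$T$ be compound Poisson with finite L\'evy measure $\Pi$ on $(0,1]$ and mean
$\mu$, and put $\Gamma=\int y(1-y)\Pi(\diff y)$. Let $Z$ have mean $\zeta$,
where $\delta:=1-\mu-\zeta>0$, and suppose that $Z$ is a finite sum of
independent variables with values in $[0,c_1\delta]$. Then there is a
nondecreasing $\Lambda$-Lipschitz function $\varphi$ on $(-\infty,1]$ such
that $0\le\varphi(g)\le\PP{T<g}$, $\Lambda\le C/\delta$, and
\begin{equation}\label{eq:smooth}
 \EE{\varphi(1-Z)}-c_1\delta\Lambda\zeta\ge
 \exp\big(-\mu-\zeta+c_1\delta(\zeta+\Gamma)\big).
\end{equation}
\end{proposition}

\subsection*{Two regimes}
We choose the $\lambda_i$ according to which of $\rho$ and $m$ is small.

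\begin{proposition}\label{prop:smallrho}
There is an absolute constant $K\ge15$ such that \eqref{eq:stable} holds with
$t=1$ whenever $1-m\ge K\sqrt\rho$.
\end{proposition}

\begin{proposition}\label{prop:smallm}
If $t=1$ and $1-\rho\ge15\sqrt m$, then $\PP A\ge\prod_i(1-\rho_i+R_i/4)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=4K^2$ and $t=1$. Suppose first that $\rho\le m$. If $m\ge1/4$, then
$1-m\ge C\sqrt\rho/2\ge K\sqrt\rho$. If $m<1/4$, then
$1\ge C\sqrt{m\rho}\ge C\rho$ gives $K\sqrt\rho\le1/2\le1-m$. So
Proposition~\ref{prop:smallrho} applies. If $m\le\rho$, the symmetric argument
shows that Proposition~\ref{prop:smallm} applies. Since $R_i\le1/4$, we have
$1-\rho_i+R_i/4\ge(1-\rho_i)e^{R_i/5}$. This proves \eqref{eq:stable} and the
tail bound.

Vectors with values in $\{0,e_1,\dots,e_d\}$ give equality. Conversely,
equality forces all $R_i$ to vanish, so that $|X_i|\in\{0\}\cup[1,\infty)$ and
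\[
 \PP A\ge\prod_i\PP{X_i=0}\ge\prod_i(1-\rho_i)>0 .
\]
Equality in the second step gives $|X_i|\in\{0,1\}$. Equality in the first
excludes nonzero values with all coordinates below $1$.
\end{proof}

\section{Proofs of the Remaining Results}

\subsection{Decoupling}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
For $I\subseteq[n]$, $J\subseteq[d]$ and $y\in\R^d$ define
\[
 M_{I,J}(y)=\prod_{i\in I}\Big(1-\sum_ja_{ij}\partial_j\Big)\prod_{j\in J}y_j .
\]
This is a sum over matchings between $I$ and $J$, in which an edge $ij$ has
weight $-a_{ij}$ and an unmatched $j\in J$ has weight $y_j$. Hence, for
$i\in I$ and $j\in J$ respectively,
\begin{equation}\label{eq:rec}
 M_{I,J}=M_{I-i,J}-\sum_{l\in J}a_{il}M_{I-i,J-l},\qquad
 M_{I,J}=y_jM_{I,J-j}-\sum_{k\in I}a_{kj}M_{I-k,J-j},
\end{equation}
and $\partial_jM_{I,J}=M_{I,J-j}$. Let $\Omega_I$ be the open set on which
$M_{I',J}>0$ for all $I'\subseteq I$ and all $J$. Put $M_I=M_{I,[d]}$, and
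let $V_I$ equal $M_I$ on $\Omega_I$ and $0$ elsewhere.

We claim that, for $y\in\Omega_I$ and $x\in[0,\infty)^d$,
\begin{equation}\label{eq:tangent}
 V_I(y-x)\ge M_I(y)-\sum_jx_j\partial_jM_I(y).
\end{equation}
Let $f(\tau)=M_I(y-\tau x)$. As long as $y-\tau x\in\Omega_I$, we have
$f'\le0$ and $f''=\sum_{j\ne l}x_jx_lM_{I,[d]-j-l}\ge0$. This proves
\eqref{eq:tangent} if the segment stays in $\Omega_I$. Otherwise let
$\tau_0\le1$ be the exit time. At the exit point all $M_{I',J}$ with
$I'\subseteq I$ are nonnegative and one of them vanishes. By \eqref{eq:rec}
it still vanishes when an element of $I$ is added to $I'$, or an element of
$[d]$ to $J$. So $f(\tau_0)=0$, and
$f(0)+f'(0)\le f(0)+\tau_0f'(0)\le0\le V_I(y-x)$. The claim follows.

Now put $H_{ij}=\EE{\varphi_j(1-Z_j)\mid Y_1,\dots,Y_i}$ and
$W_{ij}=a_{ij}+H_{i-1,j}-H_{ij}$. Given $Y_1,\dots,Y_{i-1}$, the variable
$H_{ij}$ is a nonincreasing $\Lambda_j$-Lipschitz function of $Y_{ij}\ge0$,
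so it exceeds its conditional mean by at most $a_{ij}$. Thus $W_{ij}$ is
nonnegative and has conditional mean $a_{ij}$. For $i\notin I$ we have
$\Omega_{I+i}\subseteq\Omega_I$, so \eqref{eq:tangent} and \eqref{eq:rec} give
\[
 \EE{V_I(y-W_i)\mid Y_1,\dots,Y_{i-1}}\ge V_{I+i}(y)\qquad\text{for all }y.
\]
Therefore $V_{\{i+1,\dots,n\}}(z-W_1-\dots-W_i)$ is a submartingale in $i$.
It starts at $V_{[n]}(z)$ and ends at $\prod_j\varphi_j(1-Z_j)$.

Finally, induction on $|I|+|J|$ shows that at the point $z$
\[
 M_{I,J}>0,\qquad M_{I,J}\ge\alpha_iM_{I-i,J},\qquad M_{I,J}\ge\beta_jM_{I,J-j}.
\]
For the induction step, insert $M_{I-i,J-l}\le M_{I-i,J}/\beta_l$ and
$M_{I-k,J-j}\le M_{I,J-j}/\alpha_k$ into \eqref{eq:rec} and use
\eqref{eq:ab}. Hence $z\in\Omega_{[n]}$. Removing all $j$, or all $i$, one at
a time gives the two lower bounds for $V_{[n]}(z)$.
\end{proof}

\subsection{Compound Poisson estimates}

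In this subsection and the next, $T$ is a real compound Poisson variable
whose L\'evy measure $\Pi$ is finite and carried by a bounded subset of
$(0,\infty)$. Write
\[
 \mu=\EE T,\qquad F(g)=\PP{T<g},\qquad \nu(g)=\EE{T\mid T<g}.
\]
The function $\nu$ is defined and nondecreasing on $(0,\infty)$, with
$\nu(g)\le\mu$ and $\nu(g)<g$. Put $\nu_*=\nu(\mu)$ and $s_*=\mu-\nu_*$, with
$\nu_*=s_*=0$ if $\mu=0$. We use the Mecke formula
$\EE{Tf(T)}=\int y\,\EE{f(T+y)}\Pi(\diff y)$; see \cite[Theorem~4.1]{LP}.

\begin{lemma}\label{lem:tilt}
Let $g>0$.
\begin{enumerate}
\item[(a)] $\displaystyle\log F(g)\ge-1+\frac{g-\mu}{g-\nu(g)}$.
\item[(b)] If $g\ge\mu$ and $F(g)\le e^{-1/2}$, then
$c\min\{1,\Var(T\mid T<g)/(g-\nu(g))^2\}$ may be added to the right side of
\textup{(a)}.
\item[(c)] If $g>\nu_*$, then $F(g)\ge\exp(-s_*/(g-\nu_*))$.
\item[(d)] If $\Pi$ is carried by $(0,1]$ and $g,h\in(0,1]$, then
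\[
 (h+\mu)\nu(g)\ge\Gamma_h-(1-g)\mu,\qquad\text{where }
 \Gamma_h:=\int y\min\{h,1-y\}\,\Pi(\diff y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta\ge0$, tilt the law of $T$ by $e^{-\theta T}$. The tilted law is
compound Poisson with L\'evy measure $e^{-\theta y}\Pi(\diff y)$. Computed
under this law, the quantities
\[
 \ell=-\log F(g),\qquad s=g-\nu(g),\qquad D=\mu-\nu(g),\qquad v=\Var(T\mid T<g)
\]
are functions of $\theta$, with $\ell'=-D$, $s'=v$ and $D'=v-\Var T$. The
Mecke formula and the inequality
$(g-T)_+-(g-T-y)_+\le y\mathbf 1_{\{T<g\}}$ give, for every $\theta$,
\[
 F(g)(Ds+v)=\EE{(\mu-T)(g-T)_+}\le F(g)\Var T .
\]
Thus $D'\le-Ds$, and $\Delta:=D/s-\ell$ satisfies
\[
 -\Delta'\ge\frac Ds\cdot\frac{s'}s\ge0 .
\]
As $\theta\to\infty$ we have $D\to0$, $\ell\to0$ and $s\to g$. Hence
$\Delta\ge0$ for all $\theta$, and $\theta=0$ gives (a).

In (b) we have $D(\theta)\le D(0)\le s(0)$ and $\ell(0)\ge1/2$. So
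$D/s\ge\ell\ge1/4$ for $\theta\le\theta_0:=1/(4s(0))$, which gives
$\Delta(0)\ge\frac14\log(s(\theta_0)/s(0))$. Let $\xi$ have the untilted law
of $(g-T)/s(0)-1$ given $T<g$. Then $\xi\ge-1$ and $\EE\xi=0$. The function
$k(u)=\log\EE{e^{u\xi}}$ is convex, and $e^x\ge1+x+x^2/3$ for $x\ge-1/4$.
Therefore
\[
 \frac{s(\theta_0)}{s(0)}=1+k'(\tfrac14)\ge1+4k(\tfrac14)
 \ge1+4\log\left(1+\frac{\EE{\xi^2}}{48}\right),
\]
and (b) follows.

For (c), note that $(g-\mu)(\nu(g)-\nu_*)\ge0$. So replacing $\nu(g)$ by
$\nu_*$ does not increase the right side of (a).

For (d), the Mecke formula gives
$\nu(g)=\int y\,\PP{T+y<g\mid T<g}\Pi(\diff y)$. Now insert the pointwise
bound $h\mathbf 1_{\{T+y<g\}}\ge\min\{h,1-y\}-(1-g)-T$.
\end{proof}

The minorant in (c) is smooth and equals $1/e$ at $g=\mu$. However, it is
concave there, so it drops below $1/e$ when averaged over a small centered
perturbation. The remainder in (b) lets us repair this. Let $N$ be a standard
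normal variable independent of $T$.

\begin{lemma}\label{lem:gauss}
For every $\sigma>0$ there is a nondecreasing function $\varphi$ on $\R$,
with $0\le\varphi\le F$ and Lipschitz constant at most $C/(s_*+\sigma)$, such
that
\[
 \EE{\varphi(\mu+\sigma N)}\ge\frac1e+\frac{c\sigma}{s_*+\sigma}.
\]
\end{lemma}

\begin{proof}
We distinguish two cases, using an absolute constant $c_0\le1/3$ that is
chosen in the first.

\textbf{Case 1:} $\sigma\le c_0s_*$. Put $\Phi(x)=\exp(-s_*/(s_*+x))$ for
$x>-s_*$, and $\Phi(x)=0$ otherwise. By Lemma~\ref{lem:tilt}(c),
$F(\mu+x)\ge\Phi(x)$. Differentiation gives $0\le\Phi'\le1/s_*$ and
$|\Phi''|\le C/s_*^2$ on $\R$, and $\Phi'\ge1/(4s_*)$ on $[0,s_*/3]$. We claim
that
\begin{equation}\label{eq:excess}
 F(\mu+x_0)\ge\Phi(x_0)+\kappa\sigma/s_*\qquad\text{for some }x_0\in\{0,\sigma\},
\end{equation}
where $\kappa\in(0,1/8]$ is absolute and does not depend on $c_0$.

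Let $g=\mu+\sigma$. The claim is clear if $F(\mu)\ge\Phi(0)+\sigma/(8s_*)$.
It is also clear if $F(g)>e^{-1/2}$, because $\Phi(\sigma)\le e^{-3/4}$.
Otherwise $p=\PP{T\ge\mu\mid T<g}$ satisfies
$p\ge F(g)-F(\mu)\ge\sigma/(8s_*)$ and $1-p\ge F(\mu)\ge1/e$. The conditional
means of $T$ on $\{T<\mu\}$ and on $\{\mu\le T<g\}$ differ by at least $s_*$.
Hence
\[
 \Var(T\mid T<g)\ge p(1-p)s_*^2\ge c\sigma s_* .
\]
Since $g-\nu(g)\le s_*+\sigma\le2s_*$, Lemma~\ref{lem:tilt}(b) gives
$\log F(g)\ge\log\Phi(\sigma)+c\sigma/s_*$. This proves \eqref{eq:excess}.

Define $\varphi(\mu+x)=\Phi(x)$ for $x\le x_0$, and
\[
 \varphi(\mu+x)=\max\left\{\Phi(x),\ \Phi(x_0)+
 \frac{\min\{2(x-x_0),\kappa\sigma\}}{s_*}\right\}\qquad\text{for }x>x_0 .
\]
This function is nondecreasing and $2/s_*$-Lipschitz. It is at most $F$ by
\eqref{eq:excess} and the monotonicity of $F$. For
$x\in[x_0,x_0+\kappa\sigma/2]\subset[0,2\sigma]$ it exceeds $\Phi(x)$ by at
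least $(x-x_0)/s_*$. Together with Taylor's formula for $\Phi$, this gives
\[
 \EE{\varphi(\mu+\sigma N)}\ge\frac1e-C\frac{\sigma^2}{s_*^2}+c\kappa^2\frac\sigma{s_*}.
\]
This suffices once $c_0$ is small enough.

\textbf{Case 2:} $\sigma>c_0s_*$. Let $W=T-\mu+\sigma N$. Add to $T$ an
independent Poisson variable of mean $k$ multiplied by $\sigma/\sqrt k$, and
apply Lemma~\ref{lem:tilt}(a),(b) to this sum at its mean. As $k\to\infty$
the centered sums converge in law to $W$, with bounded fourth moments, and
$W$ has no atoms. So $\PP{W<0}\ge1/e$, and either $\PP{W<0}\ge e^{-1/2}$ or
\[
 \log\PP{W<0}\ge-1+c\min\left\{1,\frac{\Var(W\mid W<0)}{\EE{-W\mid W<0}^2}\right\}.
\]
The density of $W$ is at most $1/\sigma$. Its conditional density is thus at
most $e/\sigma$, and its conditional variance is at least $c\sigma^2$. Also
$\EE{(\mu-T)_+}\le s_*$, so $\EE{-W\mid W<0}\le e(s_*+\sigma)\le C\sigma$. In
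both alternatives, $\PP{W<0}\ge1/e+2\eta$ for an absolute $\eta>0$. The
function $\varphi(g)=\int_0^1F(g-\eta\sigma u)\diff u$ is
$1/(\eta\sigma)$-Lipschitz and satisfies
\[
 \EE{\varphi(\mu+\sigma N)}\ge\PP{W<-\eta\sigma}\ge1/e+\eta.\qedhere
\]
\end{proof}

\subsection{Smoothing}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Put $a=\nu_*+\zeta$, $s=1-a=s_*+\delta$ and $\sigma^2=\Var Z$. Then
$\sigma^2\le c_1\delta\zeta\le c_1\delta a$. We first choose a small absolute
constant $c_2$ in Case~1, and then choose $c_1$.

\textbf{Case 1:} $\sigma^2\le c_2\delta sa$. Let
$\varphi(g)=f(g-\nu_*)+\psi(g)$, where $f(x)=0$ for $x\le0$ and
\[
 f(x)=\min\left\{1,\frac{2x}s\right\}e^{-s_*/x}\quad(x>0),\qquad
 \psi(g)=\frac{(g-\mu)_+}e\left(\frac{\Gamma-1+g}2-\nu_*\right)_+ .
\]
Both functions are nondecreasing. Since $(1+y)e^{-y}\le1$, the function $f$
is $2/s$-Lipschitz. The function $\psi$ is convex and $1$-Lipschitz on
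$(-\infty,1]$. We may therefore take $\Lambda=3/s\le3/\delta$.

For $g\le\mu$, Lemma~\ref{lem:tilt}(c) gives $\varphi(g)\le F(g)$. For
$\mu<g\le1$, Lemma~\ref{lem:tilt}(a) gives
\[
 \log F(g)\ge-\frac{s_*}{g-\nu_*}+(g-\mu)(\nu(g)-\nu_*).
\]
The first term on the right is at least $-1$. Moreover
$\nu(g)\ge\max\{\nu_*,(\Gamma-1+g)/2\}$, by monotonicity and
Lemma~\ref{lem:tilt}(d) with $h=1$. So again $\varphi(g)\le F(g)$.

We have $|f''|\le C/s^2$ on $(s/2,\infty)$ and $0\le f\le1$. Hence
$f(s+x)\ge f(s)+f'(s)x-Cx^2/s^2$ for all real $x$. Put
$B=e^{-\mu-\zeta}\in[1/e,1]$, so that $f(s)=Be^{\delta a/s}$. Since
$1-Z-\nu_*$ has mean $s$, we obtain, for $c_2$ small enough,
\[
 \EE{f(1-Z-\nu_*)}\ge B+\frac{\delta a}{es}-\frac{C\sigma^2}{s^2}
 \ge B+\frac{\delta a}{4s}.
\]
By Jensen's inequality,
$\EE{\psi(1-Z)}\ge\psi(1-\zeta)\ge\delta(\Gamma/2-a)/8$. Adding the two
bounds and using $a\ge\zeta$ and $s\le1$, we get
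\[
 \EE{\varphi(1-Z)}\ge B+\frac{\delta a}{8s}+\frac{\delta\Gamma}{16}
 \ge\frac{\delta\Lambda\zeta}{48}+B+\frac{\delta(\zeta+\Gamma)}{16}.
\]
As $B\le1$ and $\zeta+\Gamma\le1$, this implies \eqref{eq:smooth} for any
$c_1\le1/48$.

\textbf{Case 2:} $\sigma^2>c_2\delta sa$. In this case the constants $C,c$
may depend on $c_2$ but not on $c_1$. Comparing the two bounds on $\sigma^2$
gives $s<c_1/c_2$. Taking $c_1\le c_2/2$, we have
$\delta\le s\le1/2\le a$, and therefore $\sigma\ge c\delta$.

Take $\varphi$ from Lemma~\ref{lem:gauss}, with
$\Lambda=C/(s_*+\sigma)\le C/\delta$. We use the Berry--Esseen theorem for
Lipschitz functions \cite[Chapter~3]{CGS}: if the $\xi_i$ are independent and
centered with total variance $\sigma^2$, then
\[
 \Big|\EE{\varphi\big(\mu+\textstyle\sum_i\xi_i\big)}-\EE{\varphi(\mu+\sigma N)}\Big|
 \le C\Lambda\sigma^{-2}\sum_i\EE{|\xi_i|^3}.
\]
For the centered summands of $\zeta-Z$, the right side is at most
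$C\Lambda c_1\delta$. Since $1-Z\ge\mu+\zeta-Z$, we obtain for small $c_1$
\[
 \EE{\varphi(1-Z)}-c_1\delta\Lambda\zeta
 \ge\frac1e+\frac{c\sigma-Cc_1\delta}{s_*+\sigma}
 \ge\frac1e+\frac{c\delta}{s}.
\]
The last step uses $\sigma\ge c\delta$ and $s=s_*+\delta$. As $s<c_1/c_2$,
the right side is at least $1/e+2\delta\ge e^{-1+2\delta}$ once $c_1$ is small
enough. This is at least the right side of \eqref{eq:smooth}.
\end{proof}

\subsection{The two regimes}

We return to the vectors $T$ and $Z$ of Lemma~\ref{lem:poisson}.

\begin{proof}[Proof of Proposition~\ref{prop:smallrho}]
Put $\delta=1-m$ and $\eps=\sqrt\rho\le\delta/K$, and take $\lambda_i=\eps$
for all $i$. Since $q_i$ is nonincreasing, $|Y_i|\le\rho/\eps=\eps$ and
$\EE{|Y_i|}\le\rho$. With $\zeta_j=\EE{Z_j}$ we have
$\mu_j+\zeta_j\le m/(1-\eps)$, so $1-\mu_j-\zeta_j\ge\delta/2$. For large
$K$, Proposition~\ref{prop:smooth} therefore applies to each pair
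$(T_j,Z_j)$. Denote the resulting objects by $\varphi_j$,
$\Lambda_j\le C/\delta$ and $\Gamma^{(j)}$, and set
\[
 \alpha_i=\frac1{1+c_1\delta/2},\qquad
 \beta_j=\exp\left(-\mu_j-\zeta_j+\frac{c_1\delta}2\big(\zeta_j+\Gamma^{(j)}\big)\right)\ge\frac1e .
\]
The second condition in \eqref{eq:ab} follows from \eqref{eq:smooth}. The
first holds for large $K$, because
$\sum_ja_{ij}/\beta_j\le C\rho/\delta\le C\delta/K^2$ while
$1-\alpha_i\ge c_1\delta/4$. Thus Lemmas~\ref{lem:poisson}
and~\ref{lem:decouple} give $\PP A\ge\prod_j\beta_j$. By \eqref{eq:levy},
\[
 \sum_j\big(\zeta_j+\Gamma^{(j)}\big)\ge\sum_{i,j}\EE{X_{ij}(1-X_{ij})}\ge\sum_iR_i,
\]
and consequently
\begin{equation}\label{eq:almost}
 \log\PP A\ge\sum_i\left(\frac{c_1\delta}2R_i-\int_0^1\frac{q_i(u)}{1-\min\{u,\eps\}}\diff u\right).
\end{equation}

It remains to bound the integral. Recall that $\rho_i=\int_0^1 q_i$ and
$R_i=\int_0^1 q_i(1-q_i)$. For every $v\in(0,1)$,
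\[
 \int_v^1q_i\le(\rho_i-v)_++2R_i .
\]
Indeed, if $q_i(v)\le1/2$, the left side is at most $2R_i$. Otherwise it
equals $\rho_i-v+\int_0^v(1-q_i)$, and the last integral is at most $2R_i$.
By Fubini's theorem, the integral in \eqref{eq:almost} equals
\[
 \rho_i+\int_0^\eps\frac{\int_v^1q_i}{(1-v)^2}\diff v
 \le\rho_i+\int_0^{\rho_i}\frac{\rho_i-v}{(1-v)^2}\diff v+4\eps R_i
 =-\log(1-\rho_i)+4\eps R_i .
\]
For large $K$ we have $4\eps\le c_1\delta/4$, and \eqref{eq:stable} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smallm}]
Put $h=(1-\rho)/8$ and $b=m/(7h)$. The hypothesis gives $b\le h/24$. Take
$\lambda_i=\PP{|X_i|>1-h}$, write $E_i=\{|X_i|\le1-h\}$, and split
$1-\rho_i=p_i+r_i$, where
\[
 p_i=\EE{1-|X_i|;E_i},\qquad r_i=\EE{1-|X_i|;E_i^c}\le h .
\]
Then $1-\lambda_i\ge p_i\ge7h$. Let $\Gamma_h^{(j)}$ be the quantity of
Lemma~\ref{lem:tilt}(d) for $\Pi_j$. On $E_i^c$ we have
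$\min\{h,1-X_{ij}\}\ge1-|X_i|$ and $|X_i|\ge7/8$. So \eqref{eq:levy} yields
\begin{equation}\label{eq:totals}
 \mu_j\le b,\qquad\sum_j\mu_j\le-\sum_i\log(1-\lambda_i),\qquad
 \sum_j\Gamma_h^{(j)}\ge\frac78\sum_ir_i .
\end{equation}

We claim that, for all $x\ge0$ and with the index $j$ suppressed,
\begin{equation}\label{eq:minorant}
 F(1-x)\ge\exp\left(-\mu+\frac{\Gamma_h}{2h}\right)e^{x/2}\left(1-\frac x{1-b}\right)_+ .
\end{equation}
Let $g=1-x$. If $x\le1/2$, then Lemma~\ref{lem:tilt}(a),(d) and the bound
$1-2\mu\ge(h+\mu)/(2h)$ give
\[
\begin{split}
 \log F(g)&\ge-\frac\mu g+\frac{\nu(g)(g-\mu)}{g(g-\nu(g))}
 \ge-\mu-2\mu x+(1-2\mu)\nu(g)\\
 &\ge-\mu-2\mu x+\frac{\Gamma_h-\mu x}{2h}
 \ge-\mu+\frac{\Gamma_h}{2h}-\frac x2 .
\end{split}
\]
This implies \eqref{eq:minorant}, since $e^{-x}\ge1-x$. If $1/2<x<1-b$,
Markov's inequality gives
\[
 F(g)\ge1-\frac bg=\frac{1-b}{1-x}\left(1-\frac x{1-b}\right)
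 \ge e^{x/2}\left(1-\frac x{1-b}\right),
\]
which suffices because $\Gamma_h\le h\mu$. For $x\ge1-b$ the claim is trivial.

We absorb the factors $e^{x/2}$ into the laws of the small values. Let
$w_i=\EE{e^{|X_i|/2};E_i}$. Let $\widetilde Y_i$ be independent vectors whose
laws are those of the $Y_i$ tilted by $e^{|Y_i|/2}$, and let $\widetilde Z$ be
their sum. Put $\varphi(g)=(g-b)_+/(1-b)$. Then Lemma~\ref{lem:poisson},
\eqref{eq:totals} and \eqref{eq:minorant} give
\begin{equation}\label{eq:tilted}
 \PP A\ge\prod_iw_ie^{7r_i/(16h)}\cdot\EE{\prod_j\varphi(1-\widetilde Z_j)}.
\end{equation}
We apply Lemma~\ref{lem:decouple} to $\widetilde Z$ with
\[
 \Lambda_j=\frac1{1-b},\qquad\beta_j=\frac{1-3b}{1-b},\qquad
 \alpha_i=1-\frac{\mathbb E[|\widetilde Y_i|]}{1-3b}.
\]
The first condition in \eqref{eq:ab} is an equality. For $0\le x\le1-h$,
\[
 e^{x/2}\left(1-\frac x{1-3b}\right)
 \ge\left(1+\frac x2\right)(1-x)\left(1-\frac{4bx}h\right)
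 \ge(1-x)\left(1+\frac x4\right).
\]
Hence $w_i\alpha_i\ge p_i+R_i'/4\ge7h$, where
$R_i'=\EE{|X_i|(1-|X_i|);E_i}\ge R_i-r_i$. In particular $\alpha_i>0$, and
\[
 \sum_i\frac{a_{ij}}{\alpha_i}
 =\sum_i\frac{\EE{e^{|X_i|/2}X_{ij};E_i}}{(1-b)w_i\alpha_i}
 \le\frac{2m}{7h(1-b)}=1-\beta_j .
\]
Since $z_j\ge1$ by Jensen's inequality, the second condition in \eqref{eq:ab}
holds too. So the expectation in \eqref{eq:tilted} is at least
$\prod_i\alpha_i$. Using $p_i\ge7h$ once more, we conclude that
\[
 \PP A\ge\prod_i\left(p_i+\frac{R_i'}4\right)\left(1+\frac{7r_i}{16h}\right)
 \ge\prod_i\left(p_i+\frac{R_i'}4+3r_i\right)
 \ge\prod_i\left(1-\rho_i+\frac{R_i}4\right).\qedhere
\]
\end{proof}

\subsection{Optimality of the range}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
(a) Let $t=1$. If $\sqrt m+\sqrt\rho\le1$, apply Lemma~\ref{lem:decouple} to
$S$ with $\varphi_j(g)=g_+$, $\alpha_i=\sqrt m$ and $\beta_j=\sqrt\rho$. Here
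$z_j\ge1$, so \eqref{eq:ab} holds and $\PP A>0$.

Now let $\sqrt m+\sqrt\rho>1$. Choose positive $m'<m$ and $\rho'<\rho$ with
$\sqrt{m'}+\sqrt{\rho'}>1$. Call a number $\beta$ \emph{attainable} if some
family satisfying \eqref{eq:means} has a coordinate, its \emph{root}, whose
sum has mean at most $m'$ and is at least $1-\beta$ almost surely on $A$. The
zero family shows that $1$ is attainable.

Suppose that $\beta>\rho$ is attainable, and put $\alpha=1-\rho'/\beta$. Take
$L$ independent copies of the family on disjoint sets of coordinates, and add
a new coordinate $0$. Add $k$ further independent vectors. Each equals
$\frac{m'}{k\alpha}e_0$ with probability $\alpha$, and otherwise equals
$\beta e_j$ for a uniformly chosen old root $j$. Their expected norm is
$\rho'+m'/k$, and together they add $k\rho'/L$ to the mean of each old root.
So \eqref{eq:means} holds if first $k$ and then $L$ is chosen large. On $A$
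none of the new vectors can hit an old root, and thus $S_0=m'/\alpha$. Hence
$\beta'=1-m'/\alpha$ is attainable. By the Cauchy--Schwarz inequality,
\[
 \beta-\beta'=\frac{\rho'}{1-\alpha}+\frac{m'}\alpha-1
 \ge\big(\sqrt{m'}+\sqrt{\rho'}\big)^2-1>0 .
\]
After finitely many steps we reach an attainable $\beta\le\rho$. If
$\beta\le0$, then $\PP A=0$. Otherwise take many copies once more, and add one
vector that equals $\beta e_j$ for a uniformly chosen root $j$. This family
satisfies \eqref{eq:means} and $\PP A=0$.

(b) Put $\lambda=n/d$ and $u=10^{-3}\sqrt\lambda$. If $u<1$, take $t=n+d-1$.
Let $n-1$ of the vectors equal $(1,\dots,1)$, and let the last be $de_j$ with
$j$ uniform. Then $\max_jS_j=t$ surely, so \eqref{eq:unit} fails, and
$t-n\ge c(d+\sqrt{nd})$.

If $u\ge1$, take $t=n+ud$, so that again $t-n\ge c(d+\sqrt{nd})$. Let every
$X_i$ be $de_j$ with $j$ uniform. Then $S/d$ is multinomial. The number of its
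values with all entries below $\lambda+u$ is at most
$\binom{\lfloor du\rfloor+d-1}{d-1}\le(3eu)^{d-1}$. The multinomial law is
that of $d$ independent Poisson variables of mean $\lambda$ conditioned to
have sum $n$. Their atoms are at most $\lambda^{-1/2}$, and the conditioning
event has probability at least $1/(e\sqrt n)$. Therefore
\[
 \PP{\max_jS_j<t}\le e\sqrt d\left(\frac{3eu}{\sqrt\lambda}\right)^{d-1}
 <e^{-d}\le\left(1-\frac dt\right)^n,
\]
where the last step uses $t\ge n+d$.
\end{proof}

\end{document}
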